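\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Wedge}{\mathsf{\Lambda}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\GL}{GL}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{remark}\newtheorem{obs}[teo]{Remark}
\theoremstyle{definition}\newtheorem{ej}[teo]{Example}

\begin{document}

\title{\textbf{A factorization inequality for matrix products\\ and a quantitative Berger-Wang formula}}
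\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every product $A_n\cdots A_1$ of $d\times d$ matrices can be cut into at most $K(d)$ consecutive blocks so that its norm is at most $(2n)^{K(d)}$ times the product of the spectral radii of the blocks, where a block with a single factor is counted by its norm. Over a non-Archimedean field the polynomial factor is not needed. In particular, if all consecutive subproducts of a bounded sequence of matrices have spectral radius at most $1$, then the products grow at most polynomially. We deduce a Berger-Wang formula for arbitrary bounded cocycles with the optimal uniform error $O(\log n/n)$, and an inequality between displacement and stable lengths in symmetric spaces of any rank. The main ingredient is a countability theorem for separable families of non-Archimedean norms.
\end{abstract}

\section{Introduction}

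Let $k$ be a \textit{valued field}, by which we mean $\R$, $\C$, or any field with a non-Archimedean absolute value. We give $k^d$ the Euclidean norm in the first two cases and the maximum norm in the third, and we write $\|.\|$ for this norm and for the induced operator norms. The spectral radius of $A\in M_d(k)$ is $\rho(A)=\lim\|A^n\|^{1/n}$. Neither quantity changes when $k$ is extended.

The largest exponential growth rate of the products of a bounded set $\mathcal M\subset M_d(\C)$ is its \textit{joint spectral radius} \cite{rota},
\[
\mathfrak R(\mathcal M)=\lim_{n\to\infty}\sup\left\{\|A_n\cdots A_1\|^{1/n}:A_i\in\mathcal M\right\}.
\]
Berger and Wang \cite{bw} proved that this rate can be read from eigenvalues.

\begin{teo}[Berger-Wang formula]
Every bounded set $\mathcal M\subset M_d(\C)$ satisfies
\[
\mathfrak R(\mathcal M)=\limsup_{n\to\infty}\,\sup\left\{\rho(A_n\cdots A_1)^{1/n}:A_i\in\mathcal M\right\}.
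\]
\end{teo}

There are strong quantitative versions of this formula. Bochi \cite{bochi} bounded $\mathfrak R(\mathcal M)$ in terms of the spectral radii of short products, and Breuillard \cite{bre} made the constants polynomial in $d$. Answering a question of Epperlein and Wirth \cite{ew}, Colbrook and Stepaniants \cite[Sec.~2]{cs} proved that if the elements of $\mathcal M$ have norm at most $L$ and all their products have spectral radius at most $1$, then for $L\ge 1$
\begin{equation}\label{eq:cs}
\|A_n\cdots A_1\|\le \Theta_d\,(nL)^{d-1}\qquad (A_i\in\mathcal M),
\end{equation}
with $\Theta_d$ depending only on $d$. These results use extremal norms or the algebra generated by $\mathcal M$, so they require that the matrices may be multiplied in any order.

For a linear cocycle, a non-autonomous equation or a constrained switching system, the order is prescribed. Asymptotic formulas of Berger-Wang type still hold, by work of Morris \cite{morris}, Dai \cite{dai} and Kozyakin \cite{koz}. The quantitative result in this setting is due to Oreg\'on-Reyes \cite[Thm.~1.2]{or}. Given $A_1,\dots,A_n$, write
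\[
A_{s,t}=A_t\cdots A_{s+1}\qquad(0\le s\le t\le n),
\]
with $A_{t,t}=1$. He found constants $N_0,r_0,C_0$ such that, over a local field and for $n\ge N_0$,
\begin{equation}\label{eq:or}
\|A_n\cdots A_1\|\le C_0\Big(\prod_{i=1}^n\|A_i\|\Big)\max_{s<t}\left(\frac{\rho(A_{s,t})}{\|A_{s+1}\|\cdots\|A_t\|}\right)^{1/r_0}.
\end{equation}
This is informative when the norm of the product is close to the product of the norms, which rarely happens for long products. For instance, if the $A_i$ are bounded and $\rho(A_{s,t})\le1$ for all $s<t$, then iterating \eqref{eq:or} only gives $\|A_{0,n}\|\le\exp(O(n^{\gamma}))$ with $\gamma=\log(N_0-1/r_0)/\log N_0$, which is very far from \eqref{eq:cs}.

We prove that boundedly many spectral radii control the norm of a product of any length. Put
\[
\br n=2n\ \text{ if }k=\R\text{ or }\C,\qquad \br n=1\ \text{ if $k$ is non-Archimedean.}
\]

\begin{teo}\label{main}
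For every $d$ there is an integer $K=K(d)$ with the following property. For every valued field $k$, every $n\geq1$ and all $A_1,\dots,A_n\in M_d(k)$, there are integers $0=t_0<t_1<\dots<t_m=n$ with $m\le K$ such that
\begin{equation}\label{eq:main}
\|A_n\cdots A_1\|\le \br n^{K}\prod_{t_j-t_{j-1}=1}\|A_{t_j}\|\prod_{t_j-t_{j-1}>1}\rho(A_{t_{j-1},t_j}).
\end{equation}
\end{teo}

The matrices are arbitrary, and \eqref{eq:main} is homogeneous in each of them. Whereas the right hand side of \eqref{eq:or} involves the norms of all $n$ factors, that of \eqref{eq:main} involves at most $K$ of them. The single case $n=K+1$ already implies an inequality of the form \eqref{eq:or}. The polynomial factor and the blocks of length one are both necessary (Subsection \ref{examples}). Over $\C$ the theorem holds for all singular value functions, with one constant $K$ (Theorem \ref{singular}). Our proof is by contradiction and, unlike that of \cite{or}, it gives no explicit constants.

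For matrices with nonnegative entries, \eqref{eq:main} comes from the classical decomposition of a path into loops and single edges: one cuts at the last visit to the initial vertex, takes one step, and repeats. The theorem says that this picture survives arbitrary cancellations. We will deduce it from the following special case.

\begin{teo}\label{growth}
For every $d$ there is an integer $\kappa=\kappa(d)$ such that the following holds over every valued field. If $M>1$, $M\ge\br n$, and $\|A_t\|\le M$ and $\rho(A_{s,t})\le M$ for all $0\le s<t\le n$, then $\|A_n\cdots A_1\|\le M^{\kappa}$.
\end{teo}

In particular, the polynomial growth in \eqref{eq:cs} is a property of each individual sequence. By Theorem \ref{main}, if $L\ge1$ then
\begin{equation}\label{eq:poly}
\|A_t\|\le L\ \text{ and }\ \rho(A_{s,t})\le1\ \text{ for all }s<t\quad\Longrightarrow\quad\|A_n\cdots A_1\|\le(\br nL)^{K},
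\end{equation}
even when the semigroup generated by the $A_t$ grows exponentially.

To prove Theorem \ref{growth} we pass from a sequence of counterexamples to a limit cocycle over a non-Archimedean field, which grows without upward jumps. Along a Cantor set of times it determines a separable family of norms, and such a family is defined over a subfield whose value group $\Gamma$ is countable. At a time when the accumulated growth falls outside $\Gamma$, the cosets of $\Gamma$ separate the growing directions from the others, and a trace detects them. The limit fields are those used to describe asymptotic cones of symmetric spaces \cite{kt}, and grading by cosets of the value group is a familiar device in non-Archimedean geometry (compare \cite{temkin}). The use of exterior powers to stabilize ranks follows \cite[Sec.~2]{or}.

\paragraph{Applications to linear cocycles.} Let $T:X\to X$ be a map and let $A:X\to M_d(k)$ be bounded. No regularity is assumed. Put $A^n(x)=A(T^{n-1}x)\cdots A(x)$ and
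\[
\beta=\lim_{n\to\infty}\frac1n\log\sup_x\|A^n(x)\|=\inf_{n\geq 1}\frac1n\log\sup_x\|A^n(x)\|.
\]
This setting includes the joint spectral radius under any shift-invariant constraint.

\begin{teo}\label{cocycle}
Suppose that $\|A(x)\|\le L$ for all $x$ and that $\beta>-\infty$. Then for all integers $m\ge1$ and $n\ge 2Km$,
\[
\max_{m\le j\le n}\ \frac1j\log\sup_x\rho(A^j(x))\ \ge\ \beta-\frac{2K}{n}\Big(\log\br n+m(\log L-\beta)\Big).
\]
\end{teo}

Letting $m\to\infty$ with $m=o(n)$ gives the Berger-Wang formula for the cocycle. For fixed $m$ the error is $O(\log n/n)$. Over $\R$ and $\C$ this order cannot be improved uniformly in the cocycle (Example \ref{sharp}), although without constraints Bochi's inequality gives $O(1/n)$.

\paragraph{Organization of the paper.} Section \ref{sec:count} contains the countability theorem. We use it to prove Theorem \ref{growth} in Section \ref{sec:growth}, and we obtain Theorem \ref{main} in Section \ref{sec:main}. Cocycles are treated in Section \ref{sec:erg} and symmetric spaces in Section \ref{sec:geo}.

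\section{A countability theorem}\label{sec:count}

A non-Archimedean field is \textit{spherically complete} if every decreasing sequence of closed balls has a common point. In this section $\LL$ is algebraically closed and spherically complete, $\OO$ is its closed unit ball, and all norms are ultrametric. The norms on $\LL^N$ form a metric space under
\[
\delta(x,y)=\sup_{v\ne0}|\log x(v)-\log y(v)|.
\]
A basis $(v_i)$ is \textit{orthogonal} for $x$ if $x(\sum b_iv_i)=\max|b_i|x(v_i)$ for all scalars $b_i$. We use the following classical fact, for which see \cite[Sec.~1.3]{be}: \textit{over a spherically complete field, any two norms on a finite dimensional space have a common orthogonal basis.}

An orthogonal basis for a single norm can be taken \textit{triangular}, that is, with $v_i\in e_i+\Span(e_1,\dots,e_{i-1})$. Indeed, scale each basis vector so that its last nonzero coordinate is $1$. If two vectors have this coordinate in the same position, subtract one of smaller or equal norm from the other. This preserves orthogonality, and the process terminates. Define
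\[
\mu_i(x)=\log\inf\{x(v):v\in e_i+\Span(e_1,\dots,e_{i-1})\}.
\]
These numbers are monotone in $x$, and $\mu_i(x)=\log x(v_i)$ for every triangular orthogonal basis.

Let $F\subset\LL$ be a spherically complete subfield. We say that a norm $x$ on $\LL^N$ is \textit{defined over $F$} if every basis of $F^N$ that is orthogonal for $x|_{F^N}$ is also orthogonal for $x$ on $\LL^N$. Spaces of matrices and exterior powers are identified with spaces $\LL^N$ through their standard bases.

\begin{lema}\label{norms}
\begin{enumerate}
\item[(a)] A set of norms on $\LL^N$ that is totally ordered by $\le$ is separable.
\item[(b)] If $F\subset \LL$ is spherically complete, every limit of norms having an orthogonal basis in $F^N$ is defined over $F$.
\item[(c)] Given finitely many separable sets of norms, there is a spherically complete subfield $F\subset\LL$ over which all these norms are defined, and such that $\Gamma=\log|F^\times|$ is countable.
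\end{enumerate}
\end{lema}

\begin{proof}
(a) Let $\vol(x)$ be the infimum of $\sum\log x(w_i)-\log|\det(w_1,\dots,w_N)|$ over all bases $(w_i)$. It is attained at every orthogonal basis $(v_j)$, because if $w_i=\sum_j b_{ij}v_j$ then $|\det(b_{ij})|\le\prod x(w_i)/\prod x(v_j)$. Using a common orthogonal basis, we see that $y\le x$ implies $\delta(x,y)\le\vol(x)-\vol(y)$. Hence a totally ordered set of norms is a Lipschitz image of a subset of $\R$.

(b) Let $x$ be such a limit, let $(v_i)$ be orthogonal for $x|_{F^N}$, and put $\tilde x(\sum b_iv_i)=\max|b_i|x(v_i)$ for $b_i\in\LL$. Then $x\le\tilde x$, with equality on $F^N$. Given $\epsilon>0$, choose $y$ with $\delta(x,y)\le\epsilon$ and with an orthogonal basis $(u_j)$ in $F^N$. For $w=\sum b_ju_j\in\LL^N$ we have
\[
\tilde x(w)\le\max|b_j|\,x(u_j)\le e^{\epsilon}y(w)\le e^{2\epsilon}x(w).
\]
Therefore $\tilde x=x$.

(c) Choose countable dense subsets, and an orthogonal basis for each of their members. The coordinates of these bases lie in a countable algebraically closed subfield $F_0\subset\LL$, and $\Gamma=\log|F_0^\times|$ is countable and divisible. By Zorn's lemma there is a subfield $F\supset F_0$ that is maximal subject to $\log|F^\times|=\Gamma$. It is algebraically closed, since $\Gamma$ is divisible.

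Suppose that a decreasing sequence of closed balls of $F$, with centers $b_j$, has empty intersection. The corresponding balls of $\LL$ have a common point $z\notin F$. Each $b\in F$ lies outside the $j$-th ball for some $j$, and then $|z-b|=|b_j-b|$. Since polynomials over $F$ split, we get $\log|F(z)^\times|=\Gamma$, contradicting maximality. Thus $F$ is spherically complete, and (b) applies.
\end{proof}

The next lemma is where a trace detects a direction that is isolated modulo $\Gamma$.

\begin{lema}\label{trace}
Let $F\subset\LL$ be spherically complete and let $\Gamma=\log|F^\times|$. Let $x$ be a norm on $\LL^p$ with an orthogonal basis $v_1,\dots,v_p\in F^p$, put $a_i=\log x(v_i)$, and assume that $a_1-a_i\notin\Gamma$ for all $i>1$. Let
\[
\pi:(\LL^q,\|.\|)\to(\LL^p,x),\qquad\iota:(\LL^p,x)\to(\LL^q,\|.\|)
\]
be linear maps of norm at most $1$ with $\pi\iota=1$. Finally, let $y$ be a norm on $M_{p\times q}(\LL)$, defined over $F$, such that $y(\pi)\le1$ and $|\Tr(Z\iota)|\le y(Z)$ for all $Z$. Then $a_1-\mu_j(y)\in\Gamma$ for some $j$.
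\end{lema}

\begin{proof}
Let $z$ be the operator norm on maps $(\LL^q,\|.\|)\to(\LL^p,x)$. It has the orthogonal basis $v_i\otimes e_j^*$, so it is defined over $F$ by Lemma \ref{norms}(b). Also $|\Tr(Z\iota)|=|\Tr(\iota Z)|\le z(Z)$. Let $\Pi$ be the projection onto the line of $v_1$ along the other $v_i$. Then $z(Z)=\max(z(\Pi Z),z(Z-\Pi Z))$. If $Z$ has entries in $F$ and $\Pi Z\ne0$, the hypothesis on $a_1$ gives
\begin{equation}\label{eq:coset}
\log z(\Pi Z)\in a_1+\Gamma,\qquad z(Z-\Pi Z)\ne z(\Pi Z).
\end{equation}

Choose a basis $(Z_h)$ of $M_{p\times q}(F)$ that is orthogonal for both $y$ and $z$, and write $\pi=\sum b_hZ_h$ with $b_h\in\LL$. We have
\[
1=\Tr\Pi=\Tr(\Pi\pi\iota)=\sum_h b_h\Tr(\Pi Z_h\iota).
\]
Hence one of the pairs $(b,Z)=(b_h,Z_h)$ satisfies
\[
1\le|b\Tr(\Pi Z\iota)|\le|b|\,z(\Pi Z)\le|b|\,z(Z)\le z(\pi)\le1,
\]
and all of these are equalities. By \eqref{eq:coset}, $-\log|b|\in a_1+\Gamma$ and $|b|\,z(Z-\Pi Z)<1$. The last inequality shows that $|b\Tr(Z\iota)|=1$, so
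\[
1\le|b|\,y(Z)\le y(\pi)\le1.
\]
Thus $\log y(Z)\in a_1+\Gamma$. On the other hand, expanding $Z$ in a triangular $y$-orthogonal basis of $M_{p\times q}(F)$ shows that $\log y(Z)\in\mu_j(y)+\Gamma$ for some $j$.
\end{proof}

\begin{teo}\label{count}
Let $\Omega$ be a totally ordered set. For $t\in\Omega$, let $C_t\in\GL_r(\LL)$ be upper triangular, and let $X_t\in M_{N\times r}(\OO)$ and $Y_t\in M_{r\times N}(\OO)$ satisfy $Y_tX_t=1$. Suppose that:
\begin{enumerate}
\item[(i)] the numbers $\|C_t^{\pm1}\|$ are bounded;
\item[(ii)] the norms $x_t(v)=\|C_tv\|$ form a separable set;
\item[(iii)] $\rho(X_tC_tC_s^{-1}Y_s)\le1$ whenever $s<t$.
\end{enumerate}
Then $\Omega$ is a countable union of sets on each of which all the functions $a_i(t)=\log|C_t(i,i)|$, $1\le i\le r$, are nonincreasing.
\end{teo}

\begin{proof}
For $1\le\ell\le r$ put $\pi^\ell_t=\Wedge^\ell(C_t^{-1}Y_t)$ and $\iota^\ell_t=\Wedge^\ell(X_tC_t)$, so that $\pi^\ell_t\iota^\ell_t=1$. By (i) there is $\epsilon>0$ with $\epsilon\|\pi^\ell_t\|\le1$ for all $t$ and $\ell$, and the formula
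\[
y^\ell_t(Z)=\max\Big(\epsilon\|Z\|,\ \sup_{u\ge t}|\Tr(Z\iota^\ell_u)|\Big)
\]
defines a norm on the maps $Z:\Wedge^\ell\LL^N\to\Wedge^\ell\LL^r$. Note that (iii) also holds for $s=t$, as $X_tY_t$ is idempotent. For $u\ge t$, the number $\Tr(\pi^\ell_t\iota^\ell_u)$ is an elementary symmetric function of the eigenvalues of $X_uC_uC_t^{-1}Y_t$. Hence $y^\ell_t(\pi^\ell_t)\le1$.

The norms $y^\ell_t$ are nonincreasing in $t$. By (ii) and Lemma \ref{norms}, all the $x_t$ and $y^\ell_t$ are defined over one spherically complete subfield $F$ for which $\Gamma=\log|F^\times|$ is countable.

For nonempty $I\subset\{1,\dots,r\}$ write $a_I=\sum_{i\in I}a_i$. Call $I$ \textit{isolated at $t$} if $a_I(t)-a_{I'}(t)\notin\Gamma$ for every $I'\ne I$ with $|I'|=|I|$. We claim that
\begin{equation}\label{eq:isolated}
I\text{ is isolated at }t\quad\Longrightarrow\quad a_I(t)-\mu_j\big(y_t^{|I|}\big)\in\Gamma\ \text{ for some }j.
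\end{equation}
To see this, let $\ell=|I|$ and take a triangular $x_t$-orthogonal basis $(v_i)$ in $F^r$. As $C_t$ is triangular, $\log x_t(v_i)=\mu_i(x_t)=a_i(t)$. So the vectors $C_tv_i/C_t(i,i)$ are the columns of a unipotent triangular matrix with entries in $\OO$, and the exterior powers of this matrix are isometries. It follows that the vectors $\bigwedge_{i\in I'}v_i$, for $|I'|=\ell$, form an orthogonal basis for the norm $x(\xi)=\|(\Wedge^\ell C_t)\xi\|$, and have norms $e^{a_{I'}(t)}$. The maps $\pi^\ell_t$ and $\iota^\ell_t$ have norm at most $1$ with respect to $x$, because $X_t$ and $Y_t$ have entries in $\OO$. Now Lemma \ref{trace} gives \eqref{eq:isolated}.

Consider the finitely many functions $t\mapsto a_I(t)-a_{I'}(t)$ and $t\mapsto a_I(t)-\mu_j(y_t^{|I|})$. The \textit{type} of $t$ records which of them have their value at $t$ in $\Gamma$, together with those values. There are countably many types. Let $s<t$ have the same type, and suppose that
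\[
I=\{i:a_i(t)>a_i(s)\}
\]
is nonempty. If $I'\ne I$ and $|I'|=|I|$, then $a_I-a_{I'}$ is strictly larger at $t$ than at $s$. As the types agree, its value at $t$ is not in $\Gamma$. Thus $I$ is isolated at $t$. By \eqref{eq:isolated} and the equality of types, for some $j$ we have
\[
0<a_I(t)-a_I(s)=\mu_j\big(y_t^{|I|}\big)-\mu_j\big(y_s^{|I|}\big)\le0,
\]
which is absurd. So every $a_i$ is nonincreasing on the set of points of a given type.
\end{proof}

\section{Proof of Theorem \ref{growth}}\label{sec:growth}

We prove a version with weights, which will be needed for singular values. Fix dimensions $d_1,\dots,d_p$ and weights $c_1,\dots,c_p\in(0,1]$. \textit{When $k$ is non-Archimedean we only allow $p=c_1=1$.} For a tuple $\bA=(A^1,\dots,A^p)\in\prod_\ell M_{d_\ell}(k)$ put
\[
\|\bA\|_c=\prod_\ell\|A^\ell\|^{c_\ell},\qquad\rho_c(\bA)=\prod_\ell\rho(A^\ell)^{c_\ell}.
\]
Tuples are multiplied componentwise. Theorem \ref{growth} is the case $p=c_1=1$ of the following.

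\begin{teo}\label{weighted}
There is an integer $\kappa\geq1$, depending only on $d_1,\dots,d_p$, such that the following holds. If $M>1$, $M\ge\br n$, and $\|\bA_t\|_c\le M$ and $\rho_c(\bA_{s,t})\le M$ for all $0\le s<t\le n$, then $\|\bA_{0,n}\|_c\le M^\kappa$.
\end{teo}

The proof takes the rest of this section. We may assume that $k$ is algebraically closed.

\subsection{Reduction to diagonal entries}

Every square matrix is an isometry times an upper triangular matrix. Over $\C$ this is the QR decomposition, and in the non-Archimedean case it is row reduction with pivots of largest absolute value. So we can successively choose isometries $U^\ell_t$ such that all the matrices $B^\ell_{s,t}=(U^\ell_t)^{-1}A^\ell_{s,t}U^\ell_s$ are upper triangular.

Let $N=d_1\cdots d_p$, order the multi-indices $i=(i_1,\dots,i_p)$ lexicographically, and define nonnegative upper triangular $N\times N$ matrices by
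\[
\hat B_{s,t}(i,j)=\prod_\ell|B^\ell_{s,t}(i_\ell,j_\ell)|^{c_\ell}.
\]
Their diagonal entries are multiplicative under concatenation of intervals, and the entries of $\hat B_{t-1,t}$ are at most $M$. Let
\[
G(s,t)=\max_i\ \max_{s\le u\le v\le t}\hat B_{u,v}(i,i)\ \ge1.
\]
We claim that
\begin{equation}\label{eq:triang}
\|\bA_{s,t}\|_c\le M^{3N}G(s,t)^N.
\end{equation}
Since $c_\ell\le1$, the triangle inequality gives $\hat B_{s,t}\le\hat B_{t-1,t}\cdots\hat B_{s,s+1}$ entrywise. An entry of this product is a sum over monotone sequences of indices. A sequence that changes value $h$ times contributes at most $M^hG^{h+1}$, where $G=G(s,t)$, and there are at most $\binom{N-1}{h}n^h$ such sequences with given endpoints. Over $\C$, using $M\ge2n$, we get
\[
\|\bA_{s,t}\|_c\le N\max_{i,j}\hat B_{s,t}(i,j)\le NG(1+nMG)^{N-1}\le M^{3N}G^N.
\]
In the non-Archimedean case the sum can be replaced by a maximum, and the bound is $M^{N-1}G^N$. This proves \eqref{eq:triang}.

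It is therefore enough to bound $\log G(0,n)/\log M$. Suppose that this is impossible. Then there is a sequence of examples, indexed by $\nu\in\N$, such that $D=\log G(0,n)$ is positive and
\begin{equation}\label{eq:scale}
(\log M)/D\to0.
\end{equation}
Everything except the dimensions may depend on $\nu$, including the field and the weights, and we often omit $\nu$ from the notation. Passing to a subsequence, we assume that the fields are all $\C$ or all non-Archimedean.

We make two normalizations. After discarding factors at both ends, we have $\hat B_{0,n}(i,i)=e^D$ for some $i$. Then $\hat B_{s,t}(i,i)\ge e^{-D}$ for all $s\le t$, since each of the two complementary intervals contributes at most $e^D$. Next, if $p>1$, we multiply each $A^\ell_t$ by a number $\lambda_{t,\ell}>0$, with $\prod_\ell\lambda_{t,\ell}^{c_\ell}=1$, so that $|B^\ell_{t-1,t}(i_\ell,i_\ell)|=1$ for $\ell\ge2$. This does not change $\|.\|_c$, $\rho_c$ or $\hat B$. Now $\|A^\ell_{s,t}\|^{c_\ell}$ is at least $e^{-D}$ for $\ell=1$ and at least $1$ for $\ell\ge2$. By \eqref{eq:triang},
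\begin{equation}\label{eq:each}
\|A^\ell_{s,t}\|^{c_\ell}\le M^{3N}e^{(N+1)D}\quad\text{for all }\ell\text{ and all }s\le t.
\end{equation}

\subsection{The limit cocycle}

Fix a nonprincipal ultrafilter $\omega$ on $\N$. For a sequence $z=(z_\nu)\in\prod k_\nu$ put $|z|_\ell=\lim_\omega|z_\nu|^{c_\ell/D}$. The sequences with $|z|_\ell<\infty$, modulo those with $|z|_\ell=0$, form a field $\LL_\ell$ with absolute value $|.|_\ell$. This absolute value is non-Archimedean. Indeed, in the complex case $M\ge2$, so $D\to\infty$ and $2^{c_\ell/D}\to1$. For the same reason it is then trivial on $\Q$.

The fields $\LL_\ell$ embed isometrically in a common non-Archimedean field. There is nothing to prove if $p=1$. Otherwise this is the standard amalgamation of valued fields over $\Q$: their completed tensor product is a nonzero Banach ring, so it has a bounded multiplicative seminorm \cite[Thm.~1.2.1]{berk}, and this seminorm restricts to $|.|_\ell$ on $\LL_\ell$. Taking an algebraic closure and then a maximal immediate extension \cite{kap}, we obtain an algebraically closed, spherically complete field $\LL$ containing every $\LL_\ell$.

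Let $\mathbb T$ be the ultraproduct of the sets $\{0,\dots,n_\nu\}$, which is totally ordered. For $s\le t$ in $\mathbb T$, the bound \eqref{eq:each} shows that the matrices $A^\ell_{s_\nu,t_\nu}$ define a matrix over $\LL_\ell$. Let $A_{s,t}\in M_N(\LL)$ be the Kronecker product of these $p$ matrices, and define $B_{s,t}$ and $U_t$ in the same way. Then $U_t\in\GL_N(\OO)$, the matrices $B_{s,t}=U_t^{-1}A_{s,t}U_s$ are upper triangular, and $B_{s,u}=B_{t,u}B_{s,t}$ for $s\le t\le u$. The eigenvalues also pass to the limit, again by \eqref{eq:each}. Hence \eqref{eq:triang} and \eqref{eq:scale} give
\begin{equation}\label{eq:limit}
\rho(A_{s,t})\le1,\qquad\log\|B_{s,t}\|\le Ng(s,t),\qquad\text{where }\ g(s,t)=\lim_\omega\frac{\log G(s_\nu,t_\nu)}{D}.
\end{equation}

Put $\alpha_i(s,t)=\log|B_{s,t}(i,i)|\in[-\infty,1]$. These functions are additive, and $g(s,t)$ is the maximum of $\alpha_i(u,v)$ over all $i$ and all $s\le u\le v\le t$. Thus $g$ is nonnegative, subadditive and monotone under inclusion of intervals, and its value on the whole of $\mathbb T$ is $1$. We need two more properties.
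\begin{enumerate}
\item[(T1)] If $0<\eta<g(s,t)$, there are $s',t'\in[s,t]$ with $g(s,s')=g(t',t)=\eta$.
\item[(T2)] Every decreasing sequence of closed intervals of $\mathbb T$ has a common point.
\end{enumerate}
For (T1), note that adding one step at either end of an interval increases $\log G$ by at most $\log M=o(D)$. So we can take for $s'_\nu$ the first time at which $\log G(s_\nu,s'_\nu)\ge\eta D$, and choose $t'_\nu$ symmetrically. For (T2), choose representatives of the intervals. For each $\nu$, let $j\le\nu$ be largest such that the $\nu$-th components of the first $j$ intervals have a common point, and let $t_\nu$ be such a point. Then $(t_\nu)$ lies in all the intervals.

\subsection{A Cantor set of times}

Call an interval $[s,t]\subset\mathbb T$ \textit{active} if $g(s,t)>0$, and let $S(s,t)=\{i:\alpha_i(s,t)>-\infty\}$. This set can only grow when we pass to a subinterval. Fix an active interval $J$ for which it has maximal cardinality, and call it $S$. Then $S(s,t)=S$ for every active $[s,t]\subset J$. In particular $r=|S|\geq1$. For $i\in S$ the function $\alpha_i$ is bounded on the subintervals of $J$, because it is additive, at most $1$, and finite on $J$.

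\begin{lema}\label{rank}
If $[s,t]\subset J$ is active, then $\rank B_{s,t}=r$.
\end{lema}

\begin{proof}
The triangular matrix $B_{s,t}$ has exactly $r$ nonzero diagonal entries. So its rank is at least $r$, and we may assume $r<N$. Then $\Wedge^{r+1}B_{s,t}$ is strictly upper triangular in the lexicographic basis, and the same holds for every active subinterval. By (T1) and subadditivity, an active interval splits into two active intervals, hence into $\binom N{r+1}$ of them. Therefore $\Wedge^{r+1}B_{s,t}=0$.
\end{proof}

\begin{lema}\label{cantor}
There is a set $\Omega_0\subset J$, order isomorphic to $\{0,1\}^\N$, such that:
\begin{enumerate}
\item[(a)] for all $s<t$ in $\Omega_0$ there is $i\in S$ with $\alpha_i(s,t)>0$;
\item[(b)] for every $\epsilon>0$, finitely many intervals on which $g\le\epsilon$ cover $\Omega_0$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $J'\subset J$ be active and let $\epsilon>0$. Choose $[s,t]\subset J'$ and $i$ with $h=\alpha_i(s,t)>0$. Then $i\in S$. Apply (T1) with $\eta=\min(\epsilon,h/3)$. Since $g(s,t)>2\eta$, subadditivity forces $s'<t'$. The intervals $[s,s']$ and $[t',t]$ are active, $g\le\epsilon$ on each of them, and
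\[
\alpha_i(u,v)\ge h-2\eta>0\quad\text{for all }u\in[s,s'],\ v\in[t',t].
\]
Starting from $J$, and using $\epsilon=1/j$ at the $j$-th stage, we obtain a binary tree of nested intervals. By (T2) we can choose one point in the intersection along each infinite branch. These points form $\Omega_0$.
\end{proof}

Put $\alpha=\sum_{i\in S}\alpha_i$, and for $s\le t$ in $\Omega_0$ define
\[
\Delta(s,t)=\Delta(t,s)=g(s,t)+|\alpha(s,t)|.
\]
This is a metric on $\Omega_0$. It is totally bounded, by Lemma \ref{cantor}(b) and because $\alpha$ is the increment of a bounded real function. So it has a countable base of open sets.

Let $\Omega_1$ be the set of points of $\Omega_0$ that are $\Delta$-limits both of smaller points and of larger points of $\Omega_0$. Any other point is the least or the greatest element of some basic open set. Hence $\Omega_0\setminus\Omega_1$ is countable.

\subsection{End of the proof}

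We now extract the invertible part of the cocycle.

\begin{lema}\label{factor}
There are matrices $X_t\in M_{N\times r}(\OO)$ and $Y_t\in M_{r\times N}(\OO)$ with $Y_tX_t=1$, for $t\in\Omega_1$, such that for all $s<t$ in $\Omega_1$
\[
B_{s,t}=X_tC_{s,t}Y_s,
\]
where $C_{s,t}$ is upper triangular with diagonal $(B_{s,t}(i,i))_{i\in S}$. Moreover $C_{s,u}=C_{t,u}C_{s,t}$ for $s<t<u$, and $\log\|C_{s,t}^{\pm1}\|\le rN\Delta(s,t)$.
\end{lema}

\begin{proof}
Let $B[\cdot,S]$, $B[S,\cdot]$ and $B[S,S]$ denote the submatrices of $B$ with columns, rows, or both indexed by $S$. For $s<t$ in $\Omega_0$, the matrix $B_{s,t}$ has rank $r$ by Lemmas \ref{rank} and \ref{cantor}(a). The submatrix $E_{s,t}=B_{s,t}[S,S]$ is upper triangular, with $\log|\det E_{s,t}|=\alpha(s,t)>-\infty$. Given $t\in\Omega_1$, choose $s<t<u$ in $\Omega_0$ and set
\[
X_t=B_{s,t}[\cdot,S]\,E_{s,t}^{-1},\qquad Z_t=E_{t,u}^{-1}\,B_{t,u}[S,\cdot].
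\]
As $s$ varies, the column spaces of $B_{s,t}$ are nested and of equal dimension, so they coincide. There is only one $N\times r$ matrix with this column space whose rows indexed by $S$ form the identity. Thus $X_t$ does not depend on $s$. By Cramer's rule, each nonzero entry of $X_t$ is, up to sign, an $r\times r$ minor of $B_{s,t}$ divided by $\det E_{s,t}$. So \eqref{eq:limit} gives
\[
\log\|X_t\|\le rNg(s,t)-\alpha(s,t)\le rN\Delta(s,t).
\]
Letting $s$ tend to $t$, we find that $X_t$ has entries in $\OO$. The same argument with row spaces shows that $Z_t$ does not depend on $u$ and has entries in $\OO$.

For $i\in S$, triangularity gives $X_t(j,i)=0$ for $j>i$ and $Z_t(i,j)=0$ for $j<i$, while $X_t(i,i)=Z_t(i,i)=1$. Hence $Z_tX_t$ is upper triangular and unipotent, so it lies in $\GL_r(\OO)$. Put $Y_t=(Z_tX_t)^{-1}Z_t$ and $C_{s,t}=E_{s,t}Z_sX_s$. Since $B_{s,t}$ has rank $r$,
\[
B_{s,t}=B_{s,t}[\cdot,S]\,E_{s,t}^{-1}\,B_{s,t}[S,\cdot]=X_tE_{s,t}Z_s=X_tC_{s,t}Y_s.
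\]
The cocycle relation for $C$ follows from that for $B$ and from $Y_tX_t=1$. Finally $\|C_{s,t}\|\le\|B_{s,t}\|$ and $\|C_{s,t}^{-1}\|\le\|C_{s,t}\|^{r-1}/|\det C_{s,t}|$, which gives the last estimate.
\end{proof}

Choose $t_0\in\Omega_1$ such that $\Omega=\{t\in\Omega_1:t>t_0\}$ is uncountable. We apply Theorem \ref{count} to $C_t=C_{t_0,t}$ and to the matrices $U_tX_t$ and $Y_tU_t^{-1}$. Hypothesis (i) holds because $\Delta$ is bounded. Hypothesis (ii) holds because $\delta(x_s,x_t)\le rN\Delta(s,t)$ and $\Delta$ is separable. The matrix in (iii) is $A_{s,t}$, so (iii) follows from \eqref{eq:limit}.

Thus $\Omega$ is a countable union of sets on which $\alpha_i(s,t)\le0$ for all $s<t$ and all $i\in S$. By Lemma \ref{cantor}(a), each of these sets has at most one point. This is impossible because $\Omega$ is uncountable, and Theorem \ref{weighted} is proved. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

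We keep the weights of Section \ref{sec:growth} and prove \eqref{eq:main} for $\|.\|_c$ and $\rho_c$, with $K=6\kappa$. The idea is to charge a price for each block of a partition, and then to adjust the price.

\begin{proof}[Proof of Theorem \ref{main}]
After extending $k$, we may assume that every positive real number is an absolute value. We may also assume $\|\bA_{0,n}\|_c>0$, so that $a(s,t)=\log\|\bA_{s,t}\|_c$ is finite and subadditive. Put
\[
\sigma(s,t)=a(s,t)\ \text{ if }t-s=1,\qquad\sigma(s,t)=\log\rho_c(\bA_{s,t})\ \text{ if }t-s>1.
\]
For a partition $\mathcal P$ of an integer interval into consecutive blocks, let $|\mathcal P|$ be the number of blocks and let $\sigma(\mathcal P)$ be the sum of $\sigma$ over them. For $\tau>0$ define
\[
V_\tau(s,t)=\max\{\sigma(\mathcal P)-\tau|\mathcal P|:\mathcal P\text{ a partition of }[s,t]\},\qquad V_\tau(s,s)=0.
\]
This is finite, as the partition into single steps shows. Let $\tau_0=\log 2n$ in the Archimedean case, and let $\tau_0>0$ be arbitrary otherwise. We claim that
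\begin{equation}\label{eq:price}
a(s,t)\le V_\tau(s,t)+\kappa\tau\qquad\text{for all }s<t\text{ and }\tau\ge\tau_0.
\end{equation}
Indeed, the function $\phi(u)=V_\tau(s,u)$ satisfies $\sigma(u,v)\le\phi(v)-\phi(u)+\tau$ for $s\le u<v\le t$. For $s<u\le t$, multiply the first component of $\bA_u$ by a scalar of absolute value $e^{(\phi(u-1)-\phi(u))/c_1}$. The new sequence satisfies the hypothesis of Theorem \ref{weighted} with $M=e^\tau$, and the conclusion of that theorem is \eqref{eq:price}.

The function $\tau\mapsto V_\tau(0,n)$ is continuous and decreases to $-\infty$. Let $\tau\ge\tau_0$ be least such that $V_\tau(0,n)\le a(0,n)$. Either equality holds or $\tau=\tau_0$, so by \eqref{eq:price}
\begin{equation}\label{eq:balance}
a(0,n)-\kappa\tau_0\le V_\tau(0,n)\le a(0,n).
\end{equation}
Let $\mathcal P$ attain $V_\tau(0,n)$. Then $\sigma(\mathcal P)\ge a(0,n)-\kappa\tau_0$. If $|\mathcal P|\le3\kappa$ we keep this partition.

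Otherwise, let $\mathcal P'$ consist of the first $3\kappa$ blocks of $\mathcal P$, which partition an interval $[0,u]$ with $u<n$. By optimality $\mathcal P'$ attains $V_\tau(0,u)$. Let $\mathcal Q$ attain $V_{2\tau}(u,n)$. From \eqref{eq:price},
\[
\sigma(\mathcal P')\ge a(0,u)+2\kappa\tau,\qquad\sigma(\mathcal Q)\ge a(u,n)-2\kappa\tau+2\tau|\mathcal Q|.
\]
Adding these inequalities, and then using \eqref{eq:balance}, we get
\[
a(0,n)+2\tau|\mathcal Q|\le\sigma(\mathcal P'\cup\mathcal Q)\le V_\tau(0,n)+\tau(3\kappa+|\mathcal Q|)\le a(0,n)+\tau(3\kappa+|\mathcal Q|).
\]
Hence $|\mathcal Q|\le3\kappa$ and $\sigma(\mathcal P'\cup\mathcal Q)\ge a(0,n)$.

In both cases some partition with at most $6\kappa$ blocks has value at least $a(0,n)-\kappa\tau_0$. This proves the Archimedean case. In the non-Archimedean case we let $\tau_0\to0$ and use that there are only finitely many partitions.
\end{proof}

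\subsection{Singular values of complex matrices}

For $A\in M_d(\C)$, let $s_1(A)\ge\dots\ge s_d(A)$ be the singular values and let $\lambda_1(A)\ge\dots\ge\lambda_d(A)$ be the moduli of the eigenvalues. Given real numbers $w_1\ge\dots\ge w_d\ge0$, put
\[
\|A\|_w=\prod_is_i(A)^{w_i},\qquad\rho_w(A)=\prod_i\lambda_i(A)^{w_i},
\]
with the convention $0^0=1$.

\begin{teo}\label{singular}
The constant $K(d)$ can be chosen so that for every $w$ and all $A_1,\dots,A_n\in M_d(\C)$ there are $0=t_0<\dots<t_m=n$ with $m\le K$ and
\[
\|A_n\cdots A_1\|_w\le(2n)^{Kw_1}\prod_{t_j-t_{j-1}=1}\|A_{t_j}\|_w\prod_{t_j-t_{j-1}>1}\rho_w(A_{t_{j-1},t_j}).
\]
\end{teo}

\begin{proof}
We may assume $w_1=1$. Put $c_\ell=w_\ell-w_{\ell+1}$, with $w_{d+1}=0$, and associate to $A$ the tuple $\bA$ of those exterior powers $\Wedge^\ell A$ for which $c_\ell>0$. Then $\|\bA\|_c=\|A\|_w$ and $\rho_c(\bA)=\rho_w(A)$, so the preceding proof applies. Only finitely many lists of dimensions occur, and $\kappa$ does not depend on the weights.
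\end{proof}

\subsection{Examples and first consequences}\label{examples}

\begin{ej}
If every $A_t$ is the unipotent Jordan block in $M_d(\R)$, then $\|A_{0,n}\|$ has order $n^{d-1}$. So the polynomial factor in \eqref{eq:main} is needed. By \cite[Prop.~2.4]{or} there are four real $3\times3$ matrices with nonzero product whose consecutive subproducts are all nilpotent. For them, every block in \eqref{eq:main} must have length one. Multiplying them by a large scalar shows that the exponent of $L$ in \eqref{eq:poly} is at least $4$ when $d=3$. Thus \eqref{eq:cs} does not extend to individual sequences with its exponent $d-1$.
\end{ej}

\begin{obs}
If $n=K+1$, some block $(s,t)$ in \eqref{eq:main} has length greater than one. Bounding each of the other blocks by the product of the norms of its factors gives an inequality of the form \eqref{eq:or}. For larger $n$ it follows by submultiplicativity.
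\end{obs}

\begin{obs}
We mention two uses of \eqref{eq:poly}. First, let $\Phi(t,s)$ be the propagator of $\dot v=A(t)v$, where $\|A(t)\|\le L$ and $L>0$. If $\rho(\Phi(t,s))\le1$ for all $s<t$, then cutting $[s,t]$ into pieces of length at most $1/L$ gives
\[
\|\Phi(t,s)\|\le\big(2e\lceil L(t-s)\rceil\big)^K.
\]
Second, let $q$ be a positive integer and let $A_1,A_2,\ldots\in q^{-1}M_d(\Z)$. If every $A_{s,t}$ has characteristic polynomial in $\Z[X]$, then applying \eqref{eq:poly} at each prime shows that $q^KA_{s,t}$ is an integer matrix for all $s<t$.
\end{obs}

\section{Consequences for linear cocycles}\label{sec:erg}

\begin{proof}[Proof of Theorem \ref{cocycle}]
After extending $k$ and multiplying $A$ by a scalar, we may assume that $\beta=0$. Then $L\ge1$ and $\sup_x\|A^n(x)\|\ge1$. Suppose that $\epsilon>0$ satisfies $\rho(A^j(x))\le e^{-\epsilon j}$ for all $x$ and all $m\le j\le n$. Apply Theorem \ref{main} to $A_t=A(T^{t-1}x)$. A block of length at most $m$ contributes at most $L^m$. The other blocks are counted by their spectral radii, and their total length is at least $n-Km\ge n/2$. Hence
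\[
1\le\sup_x\|A^n(x)\|\le\br n^KL^{Km}e^{-\epsilon n/2},
\]
and so $\epsilon\le2K(\log\br n+m\log L)/n$.
\end{proof}

\begin{ej}\label{sharp}
Let $P=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and let $Q$ be its transpose. Over the rotation $x\mapsto x+1$ of $\Z/4n\Z$, consider the real cocycle that takes the values $P,1,Q,1$ on four successive arcs of length $n$. No product of length at most $n$ contains both $P$ and $Q$, so $\rho(A^j(x))=1$ for all $j\le n$. On the other hand $\Tr(Q^nP^n)=n^2+2$, and therefore
\[
\beta=\frac{\log\rho(Q^nP^n)}{4n}\ge\frac{\log n}{2n}.
\]
Since we may take $L=2$ for every $n$, the order $\log n/n$ in Theorem \ref{cocycle} is optimal.
\end{ej}

Now let $T$ preserve a probability measure, and let $\lambda(x)=\lim\frac1n\log\|A^n(x)\|$ be the upper Lyapunov exponent of an integrable cocycle. Morris \cite[Thm.~1.6]{morris} showed that spectral radii recover $\lambda(x)$ almost everywhere. They also recover, up to a constant factor, the size of the upward fluctuations around it. When $\lambda(x)$ is finite, put
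\[
F_n(x)=\max_{0\le s\le t\le n}\big(\log\|A^{t-s}(T^sx)\|-(t-s)\lambda(x)\big),
\]
and define $R_n(x)$ in the same way with $\rho$ in place of the norm.

\begin{coro}
If $\log^+\|A\|\in L^p$ with $1\le p<\infty$, then for almost every $x$ with $\lambda(x)>-\infty$,
\[
R_n(x)\le F_n(x)\le KR_n(x)+o(n^{1/p}).
\]
If $A$ is bounded, the error term is $O(\log n)$.
\end{coro}

\begin{proof}
The first inequality is clear, and $R_n\geq0$. Applying Theorem \ref{main} to the matrices $e^{-\lambda(x)}A(T^jx)$ on each subinterval gives
\[
F_n(x)\le KR_n(x)+K\log\br n+K|\lambda(x)|+K\max_{j<n}\log^+\|A(T^jx)\|.
\]
The last maximum is almost surely $o(n^{1/p})$ by the Borel-Cantelli lemma.
\end{proof}

\section{Geometric remarks}\label{sec:geo}

For an isometry $g$ of a metric space, let $d^\infty(g)=\lim\dist(o,g^no)/n$ be its stable length. In a Gromov hyperbolic space, Oreg\'on-Reyes \cite[Thm.~1.2]{orhyp} bounded the displacement of a product of two isometries by displacements of the factors and stable lengths, with an additive error. Breuillard and Fujiwara \cite{bf} compared joint displacement with stable lengths for sets of isometries of non-positively curved spaces, including symmetric spaces. Since the constant in Theorem \ref{singular} does not depend on $w$, we obtain an inequality for ordered products of any length and in any rank.

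Let $\mathcal X_d=\GL_d(\C)/\mathrm U(d)$. Its invariant Riemannian metric is normalized so that the distance from the identity coset to its image under $g$ is the Euclidean length of the vector $\log s(g)=(\log s_i(g))_i$. By Gelfand's formula for exterior powers, $d^\infty(g)$ is the length of $\log\lambda(g)=(\log\lambda_i(g))_i$.

\begin{teo}\label{geo}
For all $o\in\mathcal X_d$ and $g_1,\dots,g_n\in\GL_d(\C)$, there are $0=t_0<\dots<t_m=n$ with $m\le K(d)$ such that
\[
\dist(o,g_n\cdots g_1o)\le\sqrt2\,K\log 2n+\sum_{t_j-t_{j-1}=1}\dist(o,g_{t_j}o)+\sum_{t_j-t_{j-1}>1}d^\infty(g_{t_{j-1},t_j}).
\]
\end{teo}

\begin{proof}
After conjugation we may assume that $o$ is the identity coset, and we may assume that $g=g_n\cdots g_1$ moves $o$. Let $u$ be the unit vector in the direction of $\log s(g)$, and let $w_i=u_i-u_d$, so that $w_1\le\sqrt2$. For every $h\in\GL_d(\C)$,
\[
u\cdot\log s(h)=\log\|h\|_w+u_d\log|\det h|,\qquad u\cdot\log\lambda(h)=\log\rho_w(h)+u_d\log|\det h|.
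\]
Take logarithms in Theorem \ref{singular} and add $u_d\log|\det g|$ to both sides, distributing it among the blocks on the right. The left hand side becomes $\dist(o,go)$. By the Cauchy-Schwarz inequality, a block $h$ contributes at most $\dist(o,ho)$ if it has length one, and at most $d^\infty(h)$ otherwise.
\end{proof}

A symmetric space of non-compact type, with a suitable multiple of its Killing metric, is a totally geodesic subspace of some $\mathcal X_d$ by means of the adjoint representation. So Theorem \ref{geo} holds for the identity component of its isometry group. Powers of a unipotent element show that the logarithmic term is needed.

Non-positive curvature alone is not enough, for the reason found in \cite[Ex.~6.2]{or}. In the Euclidean plane, let $h$ be a unit translation, let $r_0,\dots,r_n$ be distinct rotations about $o$, and put $g_t=r_thr_{t-1}^{-1}$. Each $g_t$ moves $o$ by $1$, and every subproduct $r_th^{t-s}r_s^{-1}$ has a fixed point. Nevertheless $\dist(o,g_n\cdots g_1o)=n$.

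\begin{thebibliography}{99}
\footnotesize

\bibitem{bw}
M.~Berger, Y.~Wang, Bounded semigroups of matrices. \textit{Linear Algebra Appl.} \textbf{166}, 21--27, 1992.

\bibitem{berk}
V.~Berkovich, Spectral theory and analytic geometry over non-Archimedean fields. \textit{Mathematical Surveys and Monographs} \textbf{33}, American Mathematical Society, 1990.

\bibitem{bochi}
J.~Bochi, Inequalities for numerical invariants of sets of matrices. \textit{Linear Algebra Appl.} \textbf{368}, 71--81, 2003.

\bibitem{be}
S.~Boucksom, D.~Eriksson, Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry. \textit{Adv. Math.} \textbf{378}, 2021. arXiv:1805.01016.

\bibitem{bre}
E.~Breuillard, On the joint spectral radius. arXiv:2103.09089, 2021.

\bibitem{bf}
E.~Breuillard, K.~Fujiwara, On the joint spectral radius for isometries of non-positively curved spaces and uniform growth. \textit{Ann. Inst. Fourier} \textbf{71}, 317--391, 2021.

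\bibitem{cs}
M.~J.~Colbrook, G.~Stepaniants, Numerical linear algebra, explained: twenty problem resolutions. arXiv:2611.40370, 2026.

\bibitem{dai}
X.~Dai, A Gel'fand-type spectral radius formula and stability of linear constrained switching systems. \textit{Linear Algebra Appl.} \textbf{436}, 1099--1113, 2012.

\bibitem{ew}
J.~Epperlein, F.~Wirth, The joint spectral radius is pointwise H\"older continuous. \textit{Linear Algebra Appl.} \textbf{704}, 92--122, 2025.

\bibitem{kap}
I.~Kaplansky, Maximal fields with valuations. \textit{Duke Math. J.} \textbf{9}, 303--321, 1942.

\bibitem{koz}
V.~Kozyakin, The Berger-Wang formula for the Markovian joint spectral radius. \textit{Linear Algebra Appl.} \textbf{448}, 315--328, 2014.

\bibitem{kt}
L.~Kramer, K.~Tent, Asymptotic cones and ultrapowers of Lie groups. \textit{Bull. Symbolic Logic} \textbf{10}, 175--185, 2004.

\bibitem{morris}
I.~D.~Morris, The generalised Berger-Wang formula and the spectral radius of linear cocycles. \textit{J. Funct. Anal.} \textbf{262}, 811--824, 2012.

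\bibitem{or}
E.~Oreg\'on-Reyes, A new inequality about matrix products and a Berger-Wang formula. \textit{J. \'Ec. polytech. Math.} \textbf{7}, 185--200, 2020. arXiv:1710.00639.

\bibitem{orhyp}
E.~Oreg\'on-Reyes, Properties of sets of isometries of Gromov hyperbolic spaces. \textit{Groups Geom. Dyn.} \textbf{12}, 889--910, 2018.

\bibitem{rota}
G.-C.~Rota, G.~Strang, A note on the joint spectral radius. \textit{Indag. Math.} \textbf{22}, 379--381, 1960.

\bibitem{temkin}
M.~Temkin, On local properties of non-Archimedean analytic spaces II. \textit{Israel J. Math.} \textbf{140}, 1--27, 2004.

\end{thebibliography}
\end{document}
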